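# Persistent spins in the linear diffusion approximation: an exact equation for the exponent from periodic gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the linear diffusion approximation of phase ordering, the persistence exponent θ is known exactly only in dimension $d=2$. For every $d>0$, θ is shown to be given by the first zero of an entire function. This function is built from the probabilities that explicit random Fourier series are positive, and its truncation at order $N$ yields θ with an error at most $\exp(-cN\log N/\log\log N)$. The other zeros give the exponents in a complete asymptotic expansion of the persistence probability. Both results come from a trace formula, proved by screening the slow tail of the diffusion kernel and making a cluster expansion. They extend to a Potts order parameter.

---

When a quenched system coarsens, the fraction of spins that keep their sign up to time $t$ falls off as $t^{-\theta}$ [1]. The exponent is known for Ising and Potts chains [2]. In higher dimension the simplest description is that of Ohta, Jasnow and Kawasaki [3], where a spin is the sign of a field $A$ obeying
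$$\partial_tA=\nabla^2A,\qquad A(\cdot,0)=\text{white noise on }\mathbb R^d. \tag{1}$$
Derrida, Hakim and Zeitak [4], and independently Majumdar, Sire, Bray and Cornell [5], found that θ is non-trivial for (1). They estimated it by treating the intervals between sign changes as independent. Ref. [4] asked for a systematic way to go beyond this approximation, and for an extension to the Potts model.

Since then θ has been estimated by simulations [6], by a small-$d$ expansion [7] and by resummed series [8], without proved error bounds. Dembo and Mukherjee [9] proved that θ exists, that $\theta/d$ is nonincreasing and that $\theta/\sqrt d$ is nondecreasing. For $d=2$ the zeros form a Pfaffian point process, which gives $\theta=3/16$ [10,11] and a Painlevé description of the persistence probability [12]. For other $d$ we know of no exact equation for θ. The leading term of the persistence probability was recently obtained for fractional brownian motion [13], while Ref. [14] lists this question as open for smooth stationary processes.

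In this letter we derive an exact equation for θ in every dimension and bound the error made by truncating it. We also show that persistence has a discrete spectrum of exponents, which governs its decay to all orders. Periodic paths were used for perturbation theory in [15]. Our determinant is modelled on the dynamical determinants and cycle expansions of [16,17], and the product in (4) below has an analogue for spin chains with exponential interactions [18]. The decoupling expansion follows the pattern of Glimm, Jaffe and Spencer [19].

Put $a=d/4$. In the time $u=\log t$, the field at a given point is, up to a positive factor [4,9],
$$Y(u)=\int K(u-s)\,W(ds),\qquad K(v)=\exp(-av-e^{-v}), \tag{2}$$
where $W$ is a white noise on the line. The correlation function of $Y$ is $[\cosh(u/2)]^{-d/2}$, and $d$ may be any positive number. Let $P(T)$ be the probability that $Y>0$ on $[0,T]$. The fraction of spins which do not flip between $t_1$ and $t_2$ is $2P(\log(t_2/t_1))$, and $\theta=-\lim T^{-1}\log P(T)$.

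Making the noise $L$-periodic in (2) gives a process $Y_L$. Let $\Pi(L)$ be the probability that $Y_L$ is positive everywhere. The Fourier transform of $K$ is $\Gamma(a+ik)$, so integrating over the constant mode gives
$$\Pi(L)=\mathbb E\,\Phi\Big(\sqrt2\,\min_x\sum_{n\ge1}g_n(\xi_n\cos nx+\xi_n'\sin nx)\Big),\qquad g_n=\frac{|\Gamma(a+2\pi in/L)|}{\Gamma(a)} . \tag{3}$$
Here $\xi_n,\xi_n'$ are independent standard gaussians and Φ is their distribution function. Keeping only $n\le n_0$ gives a finite-dimensional integral, with an exponentially small error at most $\sum_{n>n_0}g_n$. For any step $\tau>0$, define
$$Z(L)=\frac{\Pi(L)}{\prod_{k\ge0}\big(1-e^{-(a+k)L}\big)},\qquad D_\tau(z)=\exp\Big(-\sum_{n\ge1}Z(n\tau)\frac{z^n}n\Big)=\sum_{n\ge0}c_nz^n. \tag{4}$$
Thus $c_0=1$ and $nc_n=-\sum_{k=1}^nZ(k\tau)c_{n-k}$. Constants $C,c>0$ depend only on $d$ and τ.

**Theorem.** *For every $d>0$ there are complex numbers $\theta_0,\theta_1,\dots$, repeated according to multiplicity and finite in number in each half-plane $\operatorname{Re}\theta_j\le\Lambda$, with the following properties.*

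*(i) $\theta_0=\theta$, and $\operatorname{Re}\theta_j>\theta$ for $j\ge1$. For all $\Lambda\ge2$ and $L\ge\tau$,*
$$\Big|Z(L)-\sum_{\operatorname{Re}\theta_j\le\Lambda}e^{-\theta_jL}\Big|\le L\,\Lambda^{C\Lambda}e^{-\Lambda L}. \tag{5}$$

*(ii) There are polynomials $Q_j$, of degree less than the multiplicity of $\theta_j$, such that for every Λ*
$$P(T)=\sum_{\operatorname{Re}\theta_j\le\Lambda}Q_j(T)e^{-\theta_jT}+O(e^{-\Lambda T}),\qquad T\to\infty. \tag{6}$$
*The constant $Q_0$ is positive.*

*(iii) $D_\tau$ is entire and its zeros are the numbers $e^{\theta_j\tau}$. In particular θ is the smallest real solution of*
$$D_\tau(e^{\theta\tau})=0. \tag{7}$$
*For large $N$, the zero of least modulus of $\sum_{n\le N}c_nz^n$ differs from $e^{\theta\tau}$ by at most $\exp(-cN\log N/\log\log N)$.*

The first step of the proof removes the slow tail of $K$, which is a sum of exponentials $e^{-(a+k)v}$. We pair each piece of noise with a small neighbouring charge that cancels its first $M$ exponential moments.

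Fix an integer $M\ge M_0$ and a length $H\ge H_0=C_0\log M$, where $M_0$ and $C_0$ are large constants. Take *sites* $u_j$ with spacings in $[H,2H]$, and call $[u_j,u_{j+1}]$ *link* $j$. Site $j$ carries the block $B_j=[u_j-H/2,\,u_{j+1}-H/2)$. Let $S_j$ be the initial part, of length $H/4$, of $B_{j+1}$. We use two geometries:

- An *open chain* has $u_0=0$ and $u_n=T$, and its two end blocks are extended to $\mp\infty$.
- A *closed chain* has $n\ge3$ and $u_{j+n}=u_j+L$, and all its noises are $L$-periodic.

Let $\mathcal E$ be the span of the functions $e^{(a+k)s}$, $0\le k<M$, and let $(f_k)$ be a basis of $\mathcal E$ that is orthonormal on $S_j$. For a noise $V_j$ on $B_j$ put
$$R_jV_j=\mathbf 1_{S_j}\sum_kf_k\int_{B_j}f_k\,dV_j, \tag{8}$$
with $R_n=0$ in an open chain. Then $V_j-R_jV_j$ integrates every function of $\mathcal E$ to zero.

This charge is small. With $x=e^{s-u_{j+1}+H/4}$ we have $f_k=x^aQ(x)$ for a polynomial $Q$ of degree less than $M$. The set $S_j$ is $e^{-H/4}\le x\le1$, and $B_j$ lies in $x\le e^{-H/4}$. Markov's inequality $|Q'|\le2M^2\max_{[0,1]}|Q|$ shows that $|Q|$ is at least half its maximum on an interval of length $1/8M^2$ inside $[1/8M^2,1]$. This interval lies in $S_j$, so the normalization gives $\max_{[0,1]}Q^2\le CM^{4a+2}$. The Hilbert–Schmidt norm therefore obeys
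$$\|R_j\|_{\rm HS}^2=\sum_k\int_{B_j}f_k^2\le CM^{4a+3}e^{-aH/2}\le e^{-aH/4}. \tag{9}$$

We now change variables by $W=\sum_j(V_j-R_jV_j)$. In an open chain this map is triangular. By the Cameron–Martin formula, the $V_j$ have density $\prod_{j=0}^{n-1}m_j$ relative to independent white noises, where
$$m_j=\exp\Big(\int R_jV_j\,dV_{j+1}-\tfrac12\|R_jV_j\|^2\Big). \tag{10}$$
In a closed chain the map is a finite-rank perturbation of the identity, and the density acquires the jacobian $\det(1-R_{n-1}\cdots R_0)$. Each $R_j$ conserves the $M$ moments, and translating back by $L$ multiplies the $k$th moment by $e^{-(a+k)L}$. The jacobian is thus $\prod_{k<M}(1-e^{-(a+k)L})$, which is the origin of the product in (4).

From now on $\langle\cdot\rangle$, Prob and the norms $\|\cdot\|_p$ refer to *independent* white noises $V_0,V_1,\dots$, continued periodically in a closed chain. Let $\phi_j$ be the indicator that the process is positive on link $j$. For open and closed chains respectively,
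$$P(T)=\Big\langle\prod_{j=0}^{n-1}m_j\phi_j\Big\rangle,\qquad Z(L)=\Big\langle\prod_{j=0}^{n-1}m_j\phi_j\Big\rangle+O(e^{-ML}). \tag{11}$$
Since $\langle m_j^p\rangle=\langle\exp(\frac12p(p-1)\|R_jV_j\|^2)\rangle$, (9) gives $\|m_j\|_{12}\le2$. The links can be split into three classes, each made of links without common sites. By Hölder's inequality, a product of ℓ distinct factors $m_j$ then has $L^4$ norm at most $2^\ell$.

In the new variables the process is $\sum_iX_i$, with $X_i(u)=\int_{B_i}K_i(u,s)V_i(ds)$. The screened kernel $K_i(u,\cdot)$ is $K(u-\cdot)$ minus its least-squares fit on $S_i$ by an element of $\mathcal E$. It has two useful properties.

First, it is positive. With $x=e^{s-u}$ we have $K_i=x^a[e^{-x}-Q(x)]$, where $\deg Q<M$. On $S_i$ the bracket is orthogonal, for a positive weight, to all polynomials of degree less than $M$. It therefore vanishes there at $M$ points $x_1,\dots,x_M$. Lagrange's remainder formula gives, for some $\xi$,
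$$K_i(u,s)=x^a\,\frac{e^{-\xi}}{M!}\prod_{l=1}^M(x_l-x)>0,\qquad s\in B_i. \tag{12}$$

Second, it has short range. The linear map $K(u-\cdot)\mapsto K_i(u,\cdot)$ annihilates $\mathcal E$ and has norm at most 2 from $L^2(B_i\cup S_i)$ to $L^2(B_i)$. If $u$ lies to the right of $S_i$, we may subtract the first $M$ Taylor terms of $e^{-x}$, and the remainder and its $u$-derivative are at most $Cx^{a+M}$. If $u$ lies at least $H/2$ to the left of $B_i$, we use the doubly exponential decay of $K$ together with $H\ge C_0\log M$. In both cases $K_i$ and $\partial_uK_i$ have $L^2$ norm at most $Ce^{-M\operatorname{dist}(u,B_i\cup S_i)}$. Bounding a supremum by one value plus the integral of the derivative, we get
$$\Big\langle\sup_{\text{link }j}|X_i|\Big\rangle\le CHe^{-MkH/4}\qquad\text{for }i=j-k\text{ or }i=j+1+k,\quad k\ge1. \tag{13}$$

The second step is to expand the constraints $\phi_j$ in their range. Consider an interval of sites $J=[p,p']$, of length $|J|=p'-p$. If $p\le j<p'$, let $\phi_j^J$ be the indicator that $\sum_{i\in J}X_i>0$ on link $j$. Otherwise put $\phi_j^J=0$.

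The minimum μ of this sum on link $j$ has a bounded density. Indeed, add to the noise a constant $t>0$ on $[u_j-1,u_{j+1}]$, periodically if the chain is closed. By (12) no $X_i$ decreases. By (9), $X_j+X_{j+1}$ increases on the whole link by at least
$$t\Big(\int_0^1K-C\sqrt H\,e^{-aH/8}\Big)\ge ct .$$
Conditioning on the other components of the noise gives $\operatorname{Prob}(|\mu|\le\delta)\le C\sqrt H\,\delta$. Now let $J'$ be $J$ with one more end site, at distance $k$ from $\{j,j+1\}$. Taking $\delta=e^{-MkH/8}$ and using (13),
$$\operatorname{Prob}(\phi_j^J\ne\phi_j^{J'})\le C\sqrt H\,\delta+CHe^{-MkH/4}/\delta\le CHe^{-MkH/8}. \tag{14}$$

Introduce the mixed differences
$$\chi_j^{[p,p']}=\phi_j^{[p,p']}-\phi_j^{[p+1,p']}-\phi_j^{[p,p'-1]}+\phi_j^{[p+1,p'-1]},\qquad\text{so that}\qquad \phi_j^J=\sum_{J'\subset J}\chi_j^{J'}. \tag{15}$$
Call $J$ *bad* if $|J|\ge2$ and $\chi_j^J\ne0$ for some $j$. One end of $J$ is at distance at least $|J|/4$ from $\{j,j+1\}$. Pair the four terms of $\chi_j^J$ so that the members of each pair differ by that end. Then (14) gives
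$$\operatorname{Prob}(J\text{ is bad})\le C|J|He^{-M|J|H/32}\le\beta^{|J|},\qquad\beta=e^{-MH/40}. \tag{16}$$
In a closed chain, (15) also holds for $J=\mathbb Z$. Almost surely only finitely many of its terms are nonzero, and $\phi_j^J\to\phi_j$ because the limiting minimum is not zero.

Let σ be a set of sites, called *cuts*. It contains the two ends if the chain is open and is periodic if the chain is closed. Let $F(\sigma)=\prod_{j=0}^{n-1}\phi_j^J$, where for each $j$ the interval $J$ runs between the nearest cuts enclosing link $j$. Inclusion–exclusion gives
$$\prod_{j=0}^{n-1}\phi_j=\sum_\sigma\Psi(\sigma),\qquad\Psi(\sigma)=\sum_{\sigma'\supset\sigma}(-1)^{|\sigma'\setminus\sigma|}F(\sigma'). \tag{17}$$
Moreover $\Psi(\sigma)=\prod_I\Psi_I$, where $I$ ranges over the runs between successive cuts of σ. The factor $\Psi_I$ depends only on the noises of $I$, and $|\Psi_I|\le2^{|I|}$.

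Long runs are rare. By (15), cutting at a site that is interior to no bad subinterval of $I$ changes nothing. So if $\ell=|I|\ge2$ and $\Psi_I\ne0$, the bad subintervals cover $I$. Select them greedily, longest first, keeping those that share no site with one already kept. Each discarded interval lies within the threefold dilation of a kept one, so the kept intervals have total length at least $\ell/3$. They involve independent noises, and there are at most $2^\ell$ possible families. Hence $\operatorname{Prob}(\Psi_I\ne0)\le2^\ell\beta^{\ell/3}$, and Hölder's inequality gives
$$\Big\|\Psi_I\prod_{\text{links of }I}m_j\Big\|_2\le8^\ell\beta^{\ell/12}\le\epsilon^\ell,\qquad\epsilon=e^{-MH/500}. \tag{18}$$
The same bound, with $\ell=n$, holds for each term of a closed chain with at most one cut. The bad intervals must then cover the circle. Either one of them has length at least $n$, which has probability at most $2n\beta^n$, or the greedy selection applies to arcs.

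Average the weight in (18) over the interior noises of $I$. This leaves a kernel $G_I$ depending on the two end noises, which we regard as an operator between their $L^2$ spaces. Its Hilbert–Schmidt norm is at most $\epsilon^{|I|}$ if $|I|\ge2$, and at most 2 if $|I|=1$. When all blocks have length $H$, $G_I=G_\ell$ depends only on $\ell=|I|$, and
$$G(z)=\sum_{\ell\ge1}G_\ell z^\ell$$
is analytic for $|z|<1/\epsilon$. Summing (17) over the positions of the cuts in a closed chain, we obtain
$$Z(nH)=\sum_{k\ge2}\frac nk\sum_{\ell_1+\dots+\ell_k=n}\operatorname{Tr}(G_{\ell_1}\cdots G_{\ell_k})+O(n\epsilon^n),\qquad n\ge3. \tag{19}$$
For $n=1,2$ the left side and the sum are bounded by a constant.

Recall the regularized Fredholm determinant, given for small $G$ by $\det_2(1-G)=\exp(-\sum_{k\ge2}\operatorname{Tr}G^k/k)$ [20]. It is an entire function of the Hilbert–Schmidt operator $G$, and so is its product with $(1-G)^{-1}$. It vanishes exactly when $1-G$ is not invertible, and its modulus is at most $\exp(\frac12\|G\|_{\rm HS}^2)$. Put $\Delta(z)=\det_2(1-G(z))$. Equation (19) says that $D_H=\Delta e^h$ with $h$ analytic for $|z|<1/\epsilon$, and that
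$$\log|D_H(z)|\le C(1+|z|^2)\qquad\text{for }|z|\le1/(2\epsilon). \tag{20}$$

The third step passes from multiples of $H$ to arbitrary lengths. Give link 0 the length $H+s$, with $0\le s<H$. In a closed chain, collect the weights between the last cut before site 0 and the first cut after it into
$$A_s(z)=\sum_{p<0<p'}z^{p'-p}\big(G_{[p,p']}+G_{[p,0]}G_{[0,p']}\big).$$
The terms of (17) with at most one cut other than site 0 contribute $O(n\epsilon^{n-1})$. In an open chain, collect the first and last runs, averaged over the end noises, into vectors $v_s(z)$ and $w(z)$. Up to functions analytic for $|z|<1/\epsilon$,
$$\sum_{n\ge1}Z(nH+s)z^n=\operatorname{Tr}\big[A_sG(1-G)^{-1}\big],\qquad\sum_{n\ge1}P(nH+s)z^n=\big\langle v_s\,(1-G)^{-1}w\big\rangle. \tag{21}$$

Let $f(T)$ stand for $P(T)$ or for $Z(T)\mathbf 1_{T\ge1}$. It is bounded, and it is continuous for $T>1$ because the relevant minima have no atom. Put $F_s(z)=\sum_{n\ge0}f(nH+s)z^n$. By (21), $\Delta F_s$ is analytic for $|z|<1/\epsilon$, with local bounds that are uniform in $s$. Hence
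$$\hat f(\vartheta)=\int_0^\infty f(T)e^{\vartheta T}dT=\int_0^He^{\vartheta s}F_s(e^{\vartheta H})\,ds \tag{22}$$
is meromorphic for $\operatorname{Re}\vartheta<M/500$, with poles only where $\Delta(e^{\vartheta H})=0$.

Given Λ, take $M\ge1000\Lambda$. The poles with $\operatorname{Re}\vartheta\le\Lambda$ lie in finitely many arithmetic progressions of step $2\pi i/H$. The same is true for a second value $H'$ with $H'/H$ irrational. Two such progressions share at most one point, so these poles are finite in number.

Let $f_0$ be the finite sum of terms $Q(T)e^{-\vartheta T}$, with $Q$ polynomial, whose transform has the same principal parts at these poles. Apply (22) to $f-f_0$. Shifting ϑ by $2\pi ik/H$ only multiplies the integrand by $e^{2\pi iks/H}$. Since the integral has no pole in $\operatorname{Re}\vartheta\le\Lambda$, all Fourier coefficients in $s$ of the principal parts of the integrand vanish there. So for almost every $s$, the series $\sum_n(f-f_0)(nH+s)z^n$ has no pole in $|z|\le e^{\Lambda H}$. It is bounded, uniformly in $s$, on a slightly larger circle. Cauchy's inequality and continuity give
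$$f(T)=f_0(T)+O(e^{-(\Lambda+\delta)T})\qquad\text{for some }\delta>0. \tag{23}$$

Now choose $H$ so that the finitely many exponents ϑ found for $P$ and $Z$ have distinct values of $e^{\vartheta H}$. From $D_H=\Delta e^h$ we also know that $Z(nH)=\sum z_j^{-n}+o(e^{-\Lambda nH})$, the sum being over the zeros of Δ in $|z|\le e^{\Lambda H}$. Comparing with (23), each polynomial in the expansion of $Z$ is a positive integer, namely the order of the zero $e^{\vartheta H}$. These exponents, with these multiplicities, define the $\theta_j$. They do not depend on $M$ or $H$, since an expansion of the form (23) is unique. By (22), every pole of $\hat P$ is one of the $\theta_j$, and its order is at most the multiplicity. This proves (6).

For any τ, inserting (23) into (4) gives
$$D_\tau(z)=\prod_{\operatorname{Re}\theta_j\le\Lambda}\big(1-ze^{-\theta_j\tau}\big)\;e^{h_\Lambda(z)}, \tag{24}$$
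with $h_\Lambda$ analytic for $|z|<e^{\Lambda\tau}$. As Λ is arbitrary, $D_\tau$ is entire and has the stated zeros. Also $\operatorname{Re}\theta_j\ge0$, because $Z(n\tau)$ is bounded.

To make this quantitative, let $\Lambda\ge2$ and $M=\max(M_0,\lceil1000\Lambda\rceil)$, so that $H_0\le C\log\Lambda$. Any $L\ge H_0$ can be written as $nH$ with $H_0\le H\le2H_0$. Put $\varrho=e^{\Lambda H}\le\Lambda^{C\Lambda}$. By (20) and Jensen's formula, $D_H$ has at most $C\varrho^2$ zeros $z_j$ in $|z|\le\varrho$, and the mean of $\big|\log|D_H|\big|$ on $|z|=\varrho$ is at most $C\varrho^2$. The Poisson–Jensen formula reads
$$Z(nH)=\sum_{|z_j|\le\varrho}\Big(z_j^{-n}-\frac{\bar z_j^{\,n}}{\varrho^{2n}}\Big)-\frac n{\pi\varrho^n}\int_0^{2\pi}\log|D_H(\varrho e^{i\varphi})|\,e^{-in\varphi}\,d\varphi .$$
This gives (5) for $L\ge H_0$. For $\tau\le L<H_0$, (5) follows from the bound on the number of zeros.

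By (5) and (24), $\log|D_\tau|\le\Lambda^{C\Lambda}$ on the circle $|z|=e^{\Lambda\tau}/2$. We choose Λ so that $\Lambda^{C\Lambda}=n$. Cauchy's inequality then yields, for large $n$,
$$|c_n|\le\exp(-cn\log n/\log\log n). \tag{25}$$

The last step is to show that one exponent dominates and that it equals θ. We use Slepian's inequality [21] in the following form. If gaussian processes have nonnegative cross-covariances, the probability that each exceeds a given function is at least the product of the separate probabilities.

Fix a large $M$, take equal spacings and let $H\to\infty$. The kernel of $G_1$ is $\phi(x,y)m(x,y)$, where $x,y$ are the noises of adjacent blocks and $\phi=\phi_j^{[j,j+1]}$. Let $\alpha(x)$ and $\omega(y)$ be the averages of φ over $y$ and over $x$, and put $\gamma=\langle\phi\rangle$. For the middle link of an open chain of three links, the Cauchy–Schwarz inequality and (14) give
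$$P(H)^2=\langle m_0m_1m_2\phi_1\rangle^2\le64\big(\gamma+CHe^{-MH/8}\big).$$
Slepian's inequality gives $P(1)>0$ and $P(H)\ge P(1)^{H+1}$. Hence $\gamma\ge e^{-bH}$ for large $H$, where $b=1-2\log P(1)$. This constant does not depend on $M$, and we take $M>3000\,b$.

Let $\bar m$ be the point of $[\frac12,2]$ nearest to $m$, and let $\mathcal T$ be the operator with kernel $\phi\bar m$. Since $|m-\bar m|\le2^k|m-1|^k$, (9) gives $\|m-\bar m\|_2\le C_ke^{-kaH/8}$ for every $k$. So for large $H$,
$$\|G(z)-z\mathcal T\|_{\rm HS}\le2\epsilon|z|\qquad\text{for }|z|\le1/(2\epsilon). \tag{26}$$
The kernel of $\mathcal T^3$ is within a factor 8 of $\langle\phi(x,V_1)\phi(V_1,V_2)\phi(V_2,y)\rangle$. Dropping the middle constraint gives an upper bound. Slepian's inequality, which applies because of (12), gives a lower bound:
$$\tfrac18\gamma\,\alpha(x)\omega(y)\le\mathcal T^3(x,y)\le8\,\alpha(x)\omega(y). \tag{27}$$
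In the same way $\langle\mathcal T^n1\rangle\ge(\gamma/2)^n$, so the spectral radius λ of $\mathcal T$ lies in $[\gamma/2,2]$.

By the Krein–Rutman theorem, λ has an eigenfunction $\psi\ge0$. Normalize it by $\langle\omega\psi\rangle=\lambda^3$, so that (27) gives $\gamma\alpha/8\le\psi\le8\alpha$. On the set $\alpha>0$, consider the Markov kernel $\mathcal P(x,y)=\mathcal T(x,y)\psi(y)/\lambda\psi(x)$. Its cube is at least $\gamma/64$ times the probability density $\omega\psi/\lambda^3$. By Doeblin's argument, $\mathcal P^3$ contracts the oscillation of bounded functions by the factor $1-\gamma/64$.

For any $f\in L^2$, (27) gives $\mathcal T^3f=\psi g$ with $|g|\le64\|f\|_2/\gamma$, and then $\mathcal T^{n+3}f=\lambda^n\psi\,\mathcal P^ng$. So there is a rank-one projector $E$, of norm at most $C\gamma^{-4}$, such that
$$\|(\mathcal T/\lambda)^n-E\|\le C\gamma^{-4}(1-\gamma/192)^n,\qquad n\ge0. \tag{28}$$
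Consequently $\det_2(1-z\mathcal T)$ has exactly one zero, counted with multiplicity, in the disc $|\lambda z|\le1+\gamma/400$. On the boundary of this disc, $\|(1-z\mathcal T)^{-1}\|\le C\gamma^{-5}$ and $|z|\le3/\gamma$.

Our choice of $M$ makes $\epsilon\gamma^{-6}\to0$. By (26), the operator $1-z\mathcal T-t(G(z)-z\mathcal T)$ is then invertible on the boundary for all $t\in[0,1]$. By the argument principle, Δ also has exactly one zero in the disc. Thus a single exponent $\theta_0$, of multiplicity one, has the least real part. It is real because $Z$ is real.

We now have $\Pi(L)\sim e^{-\theta_0L}$ and $P(T)=Q_0e^{-\theta_0T}+O(e^{-(\theta_0+\delta)T})$, and must exclude $Q_0=0$. Let the periodic noise agree with $W$ on $[-\sqrt L,L-\sqrt L]$. On $[0,L-2\sqrt L]$, the difference $Y_L-Y$ and its derivative have standard deviation $O(e^{-a\sqrt L})$. By gaussian concentration, $|Y_L-Y|\le1/L$ on this interval except with probability at most $e^{-L^2}$.

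Adding $C/L$ to $W$ on $[-1,L]$ raises $Y$ there by at least $1/L$. The Cameron–Martin density of this shift tends to 1 in every $L^p$. Hölder's inequality gives, for every $\eta>0$ and large $L$,
$$\Pi(L)\le2P\big(L-2\sqrt L\big)^{1-\eta}+e^{-L^2}.$$
For small η this is incompatible with $Q_0=0$. Hence $Q_0>0$ and $\theta_0=\theta$. The zero $e^{\theta\tau}$ of $D_\tau$ is therefore simple and is the only one of least modulus. The last claim of (iii) follows from (25) and Rouché's theorem, and the proof is complete.

The theorem also describes the distribution $p$ of the intervals between zeros, which is the quantity approximated in [4,5]. With $\rho=\sqrt{d/8}/\pi$ the density of zeros, stationarity gives $2P(T)=\rho\int_T^\infty(l-T)\,p(dl)$. In terms of Laplace transforms,
$$\tilde p(\lambda)=1-\frac\lambda\rho+\frac{2\lambda^2}\rho\,\tilde P(\lambda).$$
So the true $\tilde p$ is meromorphic in the whole plane. Its poles are among the $-\theta_j$, and the rightmost one is a simple pole at $-\theta$.

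For a $q$-state Potts order parameter, let $q$ independent fields obey (1) and let the spin be the label of the largest. A given label persists as long as $e_i\cdot\mathbf Y>0$ for $i=1,\dots,q-1$. Here $\mathbf Y$ consists of $q-1$ independent copies of (2), and the $e_i$ are unit vectors with $e_i\cdot e_k=1/2$ for $i\ne k$. The proof above goes through with three changes:

- Each component is screened separately, so the jacobian is raised to the power $q-1$.
- Minima are also taken over $i$, and the noise is shifted in the direction $\sum_ie_i$.
- Covariances acquire the positive factors $e_i\cdot e_k$, so Slepian's inequality still applies.

The theorem therefore holds for every $q\ge2$, with $P$ and Π the probabilities of this event and with the product in (4) raised to the power $q-1$.

We have replaced the approximate equation of [4,5] by the exact equation (7), whose truncations converge faster than any exponential in every dimension. This is not a closed form for θ. We have not evaluated it numerically, and the constants in our bounds have not been optimized. It would be useful to compute the first few $\theta_j$ from (3) and (4), and to see whether a large gap $\operatorname{Re}\theta_1-\theta$ explains the accuracy of the independent interval approximation. We also do not know whether the sums in (5) and (6) converge as $\Lambda\to\infty$.
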